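\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\IR}{F^{\mathrm{IR}}}

\begin{document}

\title{Recursive Elimination Revealed by Winners:\\ An Axiomatization of Instant Runoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing axiomatizations of recursive elimination rules take a social ranking as the outcome and assume that its bottom can be deleted without effect. The elimination order is thus part of the data. We derive it from axioms that mention only the winner. \textit{Later-No-Harm} says that a winner is unaffected by how voters order the alternatives they rank below it. \textit{Reducibility} says that at least one rival could withdraw without unseating the winner. Our first theorem shows that, given three background conditions, these two axioms hold exactly when the rule eliminates alternatives one at a time on the basis of current first-preference totals. Adding neutrality and either positive involvement or independence of clones then characterizes instant runoff, and a dual system characterizes the Coombs rule. To our knowledge, these are the first characterizations of the two rules as winner correspondences for an arbitrary number of alternatives. The proof recovers the whole elimination order from the winners of auxiliary elections.
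\end{abstract}

\section{Introduction}

\subsection{Motivation}

A recursive elimination rule discards a weak alternative, recounts the ballots, and repeats. Instant runoff discards an alternative with the fewest first places, the Coombs rule one with the most last places, and the Baldwin rule one with the lowest Borda score. Instant runoff is by far the most widely used of these. It elects the Australian House of Representatives and many officials in the United States.

For one-shot scoring rules, \citet{Young1974,Young1975} gave characterizations in terms of winners alone. The theory of elimination rules has proceeded differently. \citet{FBC2014}, \citet{GN2026}, and \citet{Lederer2026} take the outcome to be a social ranking, namely the reverse of the elimination order. They then impose \textit{Bottom Independence}: deleting the bottom of the ranking leaves the rest unchanged. Lemma~2 of \citet{GN2026} shows that this axiom is equivalent to being a recursive elimination rule. These results therefore explain which criterion an elimination rule should use, but they do not explain why a rule should eliminate. Nor do they apply to a rule that is asked only to fill one seat.

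\citet[Section~6.3]{GN2026} raise the problem of passing from rankings to winner correspondences, and suggest that a weaker continuation condition might then suffice. The difficulty is that a winner correspondence has no bottom alternative. An axiom on winners cannot refer to the alternative eliminated first, since there may be no such thing.

We solve this problem for instant runoff and the Coombs rule. Our continuation condition, \textit{Reducibility}, asks only that the winner still win after \emph{some} other alternative withdraws. That alternative may depend on the profile in any way. The condition does not by itself impose a round-by-round count, and the winners of the Kemeny rule satisfy it. We combine it with \textit{Later-No-Harm}, the familiar assurance that a voter's lower preferences cannot defeat her higher ones.

Theorem~\ref{thm:structure} shows that the two axioms together force elimination. Suppose that a rule respects unanimity, ignores the addition of one ballot of every kind, and declares ties only on the boundaries between winning regions. Then it satisfies the two axioms if and only if it removes one alternative at a time, by a criterion that depends only on the current first-preference totals. The criterion is unique. The existence of rounds, the use of first preferences, and the transfer of ballots at full value are all conclusions of the theorem.

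Theorem~\ref{thm:canonical} identifies the criterion. Among the neutral rules in this class, instant runoff is the only one under which additional first-place support cannot unseat a winner. If at least five alternatives are available, it is also the only one that is independent of clones. Reversing the ballots gives a characterization of the Coombs rule.

The proofs cannot use Young's separating hyperplanes, because the winning regions of these rules are not convex. Instead, we compare two alternatives by adding a large symmetric electorate and letting the supporters of each rank the other second. We call this election a \emph{duel}. The axioms imply that one of the two alternatives wins the duel, that duels order the alternatives linearly apart from ties, and that this order is an elimination order.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:elim} proves the structure theorem, and Section~\ref{sec:canon} characterizes the two rules. Section~\ref{sec:disc} discusses ties and the questions left open. The longer arguments are in the appendices.

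\subsection{Related literature}

The systematic study of scoring runoffs goes back to \citet{Smith1973}. \citet{FBC2014} characterize them as ranking rules and single out instant runoff by independence of clones. \citet{BBP2022} study these rules alongside their top-down analogues, and \citet{GN2026} axiomatize the Baldwin and Nanson rankings. The closest recent work is \citet{Lederer2026}. He characterizes the instant runoff ranking by anonymity, neutrality, continuity, a reinforcement condition on rankings, bottom independence, and a condition that keeps well-supported alternatives out of last place. He also characterizes the Coombs ranking through a reversal duality. All of these characterizations of elimination rules constrain the losing positions of the ranking. Ours do not.

Most of our axioms are known. Later-no-harm is due to \citet{Woodall1997}. We use the version for reordering complete ballots, on which see \citet{LJ2026}; it is also the length-one case of Lederer's prefix-stability. Positive and negative involvement appear in \citet{Saari1995}, independence of clones in \citet{Tideman1987}, and block invariance in \citet{DHP2025}. Our condition on ties is a variant of the continuity and decisiveness conditions of \citet{BBS2016}. Reducibility is what bottom independence implies about the top of a strict ranking, and it is built into the definition of Stable Voting \citep{HP2023}.

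Two ideas in the proofs also have precedents. The extension of a rule to signed profiles is from \citet{Young1975}. Later-No-Harm makes a rule impartial in a sense close to that of \citet{HM2013}, since the later preferences of an alternative's supporters have no bearing on whether it wins. Our arguments on triples use the rigidity of impartial selection among three contestants.

\section{The model and notation}\label{sec:model}

\subsection{Profiles and voting rules}

Let $A$ be a finite set of at least three alternatives. A \emph{feasible set} is a nonempty subset $B\subseteq A$, and $\mathcal L(B)$ is the set of strict rankings of $B$. A \emph{profile} $P$ on $B$ assigns a ranking to each member of a finite nonempty electorate, drawn from an infinite pool of voters. We write $P|_C$ for its restriction to a nonempty $C\subseteq B$. The \emph{vote shares} of $P$ are the fractions of voters who hold each ranking.

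A \emph{voting rule} $F$ assigns a nonempty set of winners $F(P)\subseteq B$ to every profile $P$ on every feasible set $B$.

\subsection{Axioms on winners}

Each axiom applies to every feasible set $B$ and every profile $P$ on $B$. The two main axioms are the following.

\medskip\noindent\textbf{Later-No-Harm.} If $x\in F(P)$, and $P'$ arises when one voter reorders the alternatives she ranks below $x$, then $x\in F(P')$.

\medskip\noindent\textbf{Reducibility.} If $|B|\ge2$ and $x\in F(P)$, then $x\in F(P|_{B\setminus\{y\}})$ for some $y\in B\setminus\{x\}$.

\medskip
We use three background conditions.

\medskip\noindent\textbf{Unanimity.} If every voter ranks $x$ first, then $F(P)=\{x\}$.

\medskip\noindent\textbf{Block Invariance.} Adding one voter for each ranking in $\mathcal L(B)$ does not change $F(P)$.

\medskip\noindent\textbf{Continuous Resolvability.} We have $x\in F(P)$ if and only if $x$ is the unique winner at profiles whose vote shares are arbitrarily close to those of $P$.

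\medskip
Block Invariance is the special case of Young's Consistency in which one of the two electorates is perfectly symmetric. Continuous Resolvability says that a unique winner survives small perturbations, and that a small perturbation can break a tie in favor of any tied winner. It makes $F$ a function of the vote shares, so it includes anonymity and invariance under replication.

\subsection{Signed profiles}

Let $V(B)=\Q^{\mathcal L(B)}$, with the usual topology. We call its elements \emph{signed profiles} and identify a profile with its vector of ballot counts. All scalars are rational. Let $u_B\in V(B)$ be the all-ones vector. Restriction extends to a linear map from $V(B)$ onto $V(C)$.

For $C\subseteq B$, let $p_C(v)\in\Q^C$ be the vector of first-preference totals of $v|_C$. Let $\one_x$ be the score vector with $1$ at $x$ and $0$ elsewhere. For distinct $a_1,\dots,a_k\in B$, let $[a_1\cdots a_k]\in V(B)$ be the uniform probability distribution on the rankings that begin with $a_1,\dots,a_k$.

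Let $\Lambda_x\subseteq V(B)$ be the span of all differences of two rankings that coincide from the top down to and including $x$. Such differences are invisible in the first-preference totals while $x$ is present:
\begin{equation}\label{eq:invisible}
p_C(n)=0\qquad\text{whenever } n\in\Lambda_x \text{ and } x\in C.
\end{equation}

Let $\Phi$ be a correspondence from a finite-dimensional rational vector space to the nonempty subsets of a finite set. We call $\Phi$ \emph{tight} if, for each $x$, the set $\{v:x\in\Phi(v)\}$ is the closure of $\{v:\Phi(v)=\{x\}\}$. We use three elementary facts.
\begin{enumerate}[(T1)]
\item If $\Phi$ is tight, then $\{v:\Phi(v)=\{x\}\}$ is the interior of $\{v:x\in\Phi(v)\}$, and $\Phi$ is single-valued on an open dense set.
\item Two tight correspondences that agree on a dense set are equal.
\item If the sets $O_x$ are open and disjoint and have dense union, then $v\mapsto\{x:v\in\overline{O_x}\}$ is tight and equals $\{x\}$ on $O_x$.
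\end{enumerate}
For (T1), the set where $\Phi=\{x\}$ is open because its complement is a finite union of closed sets. A point at which some $y\ne x$ is chosen is a limit of points at which $x$ is not chosen. For (T2), the open set where one correspondence equals $\{x\}$ lies in the closed set where the other contains $x$, and we take closures. Fact (T3) follows from the definition.

A \emph{signed rule} assigns a nonempty set $F(v)\subseteq B$ to every $v\in V(B)$, for every $B$, so that $F(\lambda v+\mu u_B)=F(v)$ for all $\lambda>0$ and all $\mu$.

\begin{lemma}\label{lem:signed}
A voting rule satisfies Block Invariance and Continuous Resolvability if and only if it is the restriction of a tight signed rule. The extension is unique, and it has the following properties.
\begin{enumerate}[(i)]
\item If $F$ satisfies Later-No-Harm, then adding an element of $\Lambda_x$ to $v$ changes neither whether $x\in F(v)$ nor whether $F(v)=\{x\}$.
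\item If $F$ satisfies Reducibility, then it does so at every signed profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $F$ depends only on vote shares, it extends by scaling to nonzero nonnegative vectors. After clearing denominators, Block Invariance gives $F(v+\mu u_B)=F(v)$ for such $v$ and all $\mu\ge0$. We therefore can, and must, define $F(v)=F(v+\mu u_B)$ for any $\mu$ that makes all coordinates positive. Near a positive vector, tightness is a restatement of Continuous Resolvability. Hence the extension is tight.

Conversely, let $F$ be a tight signed rule. If signed profiles $v_k$ converge to a profile $P$, then the vectors $v_k+\varepsilon_ku_B$ are positive for suitable $\varepsilon_k\to0$, and they have the same winners as $v_k$. Tightness thus gives Continuous Resolvability. Block Invariance is immediate.

For (i), let $v'-v\in\Lambda_x$. After a common translation and scaling, $v$ and $v'$ are profiles. They have equally many ballots with each initial segment ending at $x$. Each is therefore obtained from the other by successive reorderings below $x$, and $x\in F(v)$ if and only if $x\in F(v')$. Taking interiors and using (T1) gives the statement about unique winners. For (ii), translate and scale in the same way, noting that $u_B|_C$ is a multiple of $u_C$.
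\end{proof}

From now on we identify such a rule with its extension.

\section{First-preference elimination rules}\label{sec:elim}

\subsection{Definition}

\begin{definition}
Let $|B|\ge2$. A \emph{criterion} on $B$ is a tight correspondence $D_B$ from $\Q^B$ to the nonempty subsets of $B$ that is unchanged when the scores are multiplied by a positive number or shifted by a common constant. It is \emph{admissible} if $x\notin D_B(\one_x)$ for every $x\in B$.

A family $D=(D_B)$ of criteria generates the rule $F^D$ that chooses the only alternative when $|B|=1$ and otherwise satisfies
\begin{equation}\label{eq:recursion}
F^D(v)=\bigcup_{e\in D_B(p_B(v))}F^D\bigl(v|_{B\setminus\{e\}}\bigr).
\end{equation}
If all the criteria are admissible, $F^D$ is a \emph{first-preference elimination rule}.
\end{definition}

Thus $x$ wins if some sequence of permitted eliminations leaves only $x$. This is the parallel-universes treatment of ties of \citet{CRX2009}. \emph{Instant runoff}, denoted by $\IR$, is generated by $D_B(s)=\arg\min_{a\in B}s_a$. The \emph{Coombs rule} is the analogous procedure that eliminates an alternative with the most last places until one alternative remains.

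\begin{lemma}\label{lem:necessity}
For every family $D$ of criteria, $F^D$ is a tight signed rule satisfying Later-No-Harm and Reducibility. If the criteria are admissible, it satisfies Unanimity.
\end{lemma}

\begin{proof}
The invariance of the criteria makes $F^D$ a signed rule. An elimination sequence that ends with $x$ visits only sets containing $x$, so \eqref{eq:invisible} gives Later-No-Harm. Reducibility follows from \eqref{eq:recursion}. An admissible criterion never removes a unanimous first choice.

We prove tightness by induction on $|B|$. The set where $x$ wins is a finite union of closed sets. Suppose that $e\in D_B(p_B(v))$ and $x\in F^D(v|_{B\setminus\{e\}})$. Consider the linear map
\[
w\longmapsto\bigl(p_B(w)\text{ modulo constant vectors},\ \ w|_{B\setminus\{e\}}\bigr).
\]
Its second component is onto. Moving $e$ to the top of a ballot headed by $a\neq e$ leaves the second component fixed and adds $\one_e-\one_a$ to the first. Hence the whole map is onto, and so it is open. By tightness of $D_B$ and the induction hypothesis, there are points $w$ arbitrarily close to $v$ with $D_B(p_B(w))=\{e\}$ and $F^D(w|_{B\setminus\{e\}})=\{x\}$. At these points $F^D(w)=\{x\}$.
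\end{proof}

\subsection{A foundation for elimination}

To prove the converse, we must find the criteria from the winners alone. For distinct $a_1,\dots,a_k\in B$, define the \emph{transfer}
\[
t(a_1\cdots a_k)=[a_1\cdots a_k]-[a_1].
\]
It takes one unit of supporters of $a_1$ with uniformly distributed later preferences and makes them continue with $a_2,\dots,a_k$. Put $q_{xy}=t(xy)+t(yx)$. The \emph{duel} between $x$ and $y$ at $v$ is the election $v+Tq_{xy}$ for large $T$.

\begin{example}
Suppose that four voters rank $abc$, three rank $bac$, and two rank $cba$. Instant runoff elects $b$, and this outcome does not show whether $a$ or $c$ was eliminated first. Add one voter for each ranking, and let the new supporters of $a$ and $c$ rank each other's favorite second. Up to a block, this adds $2q_{ac}$. The first round is unaffected, and $a$ now defeats $b$ by $8$ votes to $7$. The new winner reveals that $a$ outlasts $c$.
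\end{example}

\begin{proposition}\label{prop:step}
Let $F$ be a tight signed rule satisfying Later-No-Harm and Reducibility, and let $|B|\ge2$. Suppose that, on the proper subsets of $B$, the rule $F$ is generated by admissible criteria. Then there is a criterion $D_B$ such that the following statements hold.
\begin{enumerate}[(i)]
\item For every $v\in V(B)$ and all distinct $x,y\in B$, the set $F(v+Tq_{xy})$ is the same subset of $\{x,y\}$ for all large $T$. We write $x\rhd_v y$ if it is $\{x\}$.
\item For every $s$ in an open dense subset of $\Q^B$, the set $D_B(s)$ consists of one alternative $e$, and $x\rhd_v e$ whenever $x\ne e$ and $p_B(v)=s$.
\item For every $v\in V(B)$, we have $F(v)=\bigcup_{e\in D_B(p_B(v))}F(v|_{B\setminus\{e\}})$.
\end{enumerate}
\end{proposition}

The proof, given in Appendix~\ref{app:step}, has four steps. First, Reducibility confines the winner to any group whose supporters make large transfers within the group, and this makes duels well defined. Second, Later-No-Harm excludes cycles of duels. Third, an alternative that loses all its duels within a set $S$ still loses them when voters change their preferences below members of $S$. For $S=B$, this says that first preferences alone determine the last alternative of the duel order. Finally, we show that the rest of the duel order is the elimination order of the reduced election. If it were not, we could construct a profile at which Reducibility allows only alternatives that are known to lose.

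\begin{theorem}\label{thm:structure}
A voting rule satisfies Later-No-Harm, Reducibility, Unanimity, Block Invariance, and Continuous Resolvability if and only if it is a first-preference elimination rule. The family of admissible criteria that generates it is unique.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:signed} and~\ref{lem:necessity} show that every such rule satisfies the axioms. Conversely, let $F$ satisfy them. We construct the criteria by induction on $|B|$. Proposition~\ref{prop:step} provides $D_B$ and the recursion \eqref{eq:recursion}. If $x\in D_B(\one_x)$, then part (iii) puts an alternative other than $x$ in $F([x])$, contrary to Unanimity. Hence $D_B$ is admissible, and the induction continues.

Suppose that $D'$ also generates $F$. If $D'_B(p_B(v))=\{e\}$, then $e$ is removed first at every $v+Tq_{ex}$, because transfers do not change $p_B$. So $e$ loses all its duels at $v$. By part (ii), $D'_B$ and $D_B$ agree on a dense set, and (T2) gives $D'_B=D_B$.
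\end{proof}

\section{Axiomatizations of the canonical rules}\label{sec:canon}

Theorem~\ref{thm:structure} leaves the criterion open. We now determine it with further axioms on winners.

\medskip\noindent\textbf{Neutrality.} For every permutation $\sigma$ of $A$, we have $F(\sigma(P))=\sigma(F(P))$.

\medskip\noindent\textbf{Weak Positive Involvement.} If $x\in F(P)$, then $x$ remains a winner when we add one voter for each ranking that puts $x$ first.

\medskip\noindent\textbf{Independence of Clones.} Suppose that $K\subseteq B$, $|K|\ge2$, and every voter ranks the members of $K$ consecutively. For $k\in K$, let $P'=P|_{B\setminus\{k\}}$. Then $F(P)\setminus K=F(P')\setminus K$, and $F(P)$ meets $K$ if and only if $F(P')$ does.

\medskip
The usual positive involvement axiom protects a winner against the addition of any single voter who ranks it first. It implies the weak version, and the two are equivalent under Later-No-Harm and invariance under replication. The Coombs rule requires the following mirror images.

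\medskip\noindent\textbf{Earlier-No-Harm.} If $x\in F(P)$, and $P'$ arises when one voter reorders the alternatives she ranks above $x$, then $x\in F(P')$.

\medskip\noindent\textbf{Weak Negative Involvement.} If $x\notin F(P)$, then $x$ remains a loser when we add one voter for each ranking that puts $x$ last.

\begin{theorem}\label{thm:canonical}
Instant runoff and the Coombs rule satisfy Neutrality, Block Invariance, Continuous Resolvability, and Reducibility. Let $F$ be any voting rule that satisfies these four axioms.
\begin{enumerate}[(i)]
\item $F$ is instant runoff if and only if it satisfies Later-No-Harm and Weak Positive Involvement.
\item If $|A|\ge5$, then $F$ is instant runoff if and only if it satisfies Later-No-Harm, Unanimity, and Independence of Clones.
\item $F$ is the Coombs rule if and only if it satisfies Earlier-No-Harm and Weak Negative Involvement.
\end{enumerate}
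\end{theorem}

\begin{proof}
The criterion $\arg\min$ is admissible and neutral. By Theorem~\ref{thm:structure}, instant runoff satisfies the four common axioms, Later-No-Harm, and Unanimity. A new voter who ranks $x$ first raises only the score of $x$ while $x$ is present. Every elimination sequence ending with $x$ therefore remains valid, which gives Weak Positive Involvement.

Neutrality, Earlier-No-Harm, and the two involvement axioms pass to signed profiles by translation and scaling, as in Lemma~\ref{lem:signed}. In particular, Weak Positive Involvement says that $x\in F(v)$ implies $x\in F(v+\lambda[x])$ for $\lambda\ge0$. By (T1), it follows that
\begin{equation}\label{eq:pi}
F(v)=\{x\}\quad\Longrightarrow\quad F(v+\lambda[x])=\{x\}\qquad(\lambda\ge0).
\end{equation}

\medskip\noindent\textit{(i)} Let $F$ satisfy the axioms, and assume inductively that $F=\IR$ on the proper subsets of $B$. Let $D_B$ be given by Proposition~\ref{prop:step}. Take $s$ with distinct entries in the open dense set of part (ii), and write $D_B(s)=\{e\}$.

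Suppose that $s_x<s_e$ for some $x$. Put $v=\sum_{a\in B}s_a[a]$. Since $p_B(v)=s$, we have $F(v+Tq_{xe})=\{x\}$ for large $T$. By \eqref{eq:pi}, $x$ is also the unique winner at
\[
v+(s_e-s_x)[x]+Tq_{xe}.
\]
This signed profile is unchanged by exchanging $x$ and $e$, which contradicts Neutrality. Hence $D_B=\arg\min$ on a dense set, and by (T2) everywhere. Proposition~\ref{prop:step}(iii) now gives $F=\IR$ on $B$.

\medskip\noindent\textit{(ii)} See Appendix~\ref{app:clones}.

\medskip\noindent\textit{(iii)} Let $\rho$ be the linear map that reverses every ranking. For a signed rule $F$, define $F^*(v)=F(-\rho v)$. The involution $-\rho$ sends $u_B$ to $-u_B$ and commutes with restriction and relabeling. Hence $F$ satisfies the four common axioms if and only if $F^*$ does.

Earlier-No-Harm says that the set where $x$ wins is invariant under adding elements of $\rho\Lambda_x$. Weak Negative Involvement says that this set is closed under subtracting $\lambda\rho[x]$ for $\lambda\ge0$. These conditions on $F$ are exactly Later-No-Harm and Weak Positive Involvement for $F^*$. By (i), they hold if and only if $F=(\IR)^*$. Finally, $p_C(-\rho v)$ is the negative of the vector of last-place totals of $v|_C$, so $(\IR)^*$ is the Coombs rule.
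\end{proof}

Appendix~\ref{app:indep} shows that the five axioms of Theorem~\ref{thm:structure} are independent. It also shows that no axiom of Theorem~\ref{thm:canonical}(i) can be dropped, with the possible exception of Block Invariance. We do not know whether that axiom is redundant there.

\section{Discussion and concluding remarks}\label{sec:disc}

\subsection{From winners to rankings}

For a first-preference elimination rule, the duel between $x$ and $y$ is counted exactly like the original election until one of the two is removed. The other then receives an overwhelming transfer and wins. In the absence of ties, $\rhd_v$ is therefore the reverse elimination order, which satisfies Bottom Independence. The ranking that earlier characterizations take as given is determined by the winner correspondence, and their continuation axiom follows from ours.

\subsection{The role of ties}

The particular convention for ties does not drive the result. Suppose that $F$ depends only on vote shares and satisfies the axioms of Theorem~\ref{thm:canonical}(i) other than Continuous Resolvability. It still extends to a signed rule. Let $R_B$ be the set of signed profiles on $B$ near which $F$ is constant and single-valued. If every $R_B$ is dense, then $F=\IR$ on every $R_B$.

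To see this, let $O_x$ be the interior of the set where $F=\{x\}$, and let $\bar F$ be the tight rule obtained from (T3). It agrees with $F$ on $R_B$. By density, $\overline{O_x}$ is also the closure of the interior of $\{v:x\in F(v)\}$. So $\bar F$ inherits Neutrality, Block Invariance, Later-No-Harm, and Weak Positive Involvement. It satisfies Reducibility at those $v\in R_B$ whose restrictions all lie in the sets $R_C$. These $v$ form an open dense set, and Reducibility follows everywhere by taking limits. Hence $\bar F=\IR$.

\subsection{Recursive Borda rules}

We have not characterized the Baldwin or Nanson winner correspondences. With one elimination per round and ties treated as above, the Baldwin rule satisfies every axiom of Theorem~\ref{thm:canonical}(i) except Later-No-Harm. So does the rule that selects the top alternatives of the Kemeny rankings. Both are Condorcet consistent and depend only on majority margins, so adding those two requirements would not separate them.

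Duels rely on changes of ballots that have no effect while two alternatives are present and a large effect once one of them leaves. Borda elimination admits no such changes, because the centered Borda scores on the sets containing both alternatives determine all majority margins. A characterization of its winners will need a different way of revealing the elimination order.

\appendix
\numberwithin{lemma}{section}
\begin{center}\Large\textbf{Appendix}\end{center}

\section{Proof of Proposition \ref{prop:step}}\label{app:step}

Fix $F$ and $B$ as in the proposition, and let $D_C$ be the admissible criteria on the proper subsets $C$ of $B$. The vectors $[a_1\cdots a_k]$ and $[a_1\cdots a_j]$, for $j\le k$, are both distributions on rankings that begin with $a_1,\dots,a_j$. Therefore
\begin{equation}\label{eq:member}
t(a_1\cdots a_k)\in\Lambda_{a_1}\qquad\text{and}\qquad t(abc)-t(ab)\in\Lambda_b.
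\end{equation}
Write $s\equiv s'$ if two score vectors differ by a constant vector. Then
\begin{equation}\label{eq:scores}
p_C\bigl(t(a_1\cdots a_k)\bigr)\equiv
\begin{cases}
\one_{a_i}&\text{if $a_1\notin C$ and $a_i$ is the first of $a_2,\dots,a_k$ in $C$},\\
0&\text{if $a_1\in C$, or if no $a_i$ is in $C$}.
\end{cases}
\end{equation}

A sufficiently large lead protects an alternative. Indeed, $x\notin D_C(s)$ for all $s$ near $\one_x$, and $D_C(s+\lambda\one_x)=D_C(s/\lambda+\one_x)$. Hence every $v\in V(B)$ has a threshold $T_0>0$ such that, for all $C\subsetneq B$ with $|C|\ge2$, all $x\in C$, and all $q\in V(B)$,
\begin{equation}\label{eq:safe}
p_C(q)\equiv\lambda\one_x\text{ with }\lambda\ge T_0\quad\Longrightarrow\quad x\notin D_C\bigl(p_C(v+q)\bigr).
\end{equation}
One threshold can be used throughout any bounded neighborhood of $v$.

\begin{lemma}[Confinement]\label{lem:confine}
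Let $T,T'\ge T_0$. Then $F(v+q)\subseteq K$ in each of the following cases.
\begin{enumerate}[(a)]
\item $K=\{x,y\}$ and $q=Tt(xy)+T't(yx)$.
\item $|K|=3$, and $q$ is $T$ times a sum of two or three transfers $t(abc)$ that have $\{a,b,c\}=K$ and distinct first entries.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C\cap K=\{a\}$, then \eqref{eq:scores} gives $p_C(q)\equiv\lambda\one_a$ with $\lambda\ge T_0$. By \eqref{eq:safe}, the last remaining member of $K$ is never eliminated. Every set $B\setminus\{z\}$ meets $K$, so all winners on that set belong to $K$. Reducibility gives the claim.
\end{proof}

\begin{lemma}[Duels]\label{lem:duel}
For distinct $x,y\in B$, the set $\Delta_{xy}(v)=F(v+Tq_{xy})\subseteq\{x,y\}$ does not depend on $T\ge T_0$. The correspondence $\Delta_{xy}$ is tight and is invariant under adding elements of $\Lambda_x+\Lambda_y$.
\end{lemma}

\begin{proof}
A nonempty subset of $\{x,y\}$ is determined by whether it contains $x$ and whether it equals $\{x\}$. So if $F(w)$ and $F(w')$ are subsets of $\{x,y\}$ and $w'-w\in\Lambda_x$, Lemma~\ref{lem:signed}(i) gives $F(w)=F(w')$. The same holds with $\Lambda_y$.

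By Lemma~\ref{lem:confine}(a) and \eqref{eq:member}, we may therefore change the coefficients of $t(xy)$ and $t(yx)$ one at a time, keeping both at least $T_0$. We may also add an element of $\Lambda_x$ or $\Lambda_y$ to $v$, taking $T$ above the thresholds of both signed profiles. Finally, on any bounded neighborhood, $\Delta_{xy}$ is a fixed translate of $F$. Hence it is tight.
\end{proof}

This proves part (i). The outcome of a duel also excludes alternatives from winning at other profiles.

\begin{lemma}[Exclusion]\label{lem:exclude}
Suppose that $y\rhd_v x$. Then, for all $T\ge T_0$, all $z\ne y$, and all $n\in\Lambda_y+\Lambda_z$,
\[
z\notin F\bigl(v+Tt(xy)+n\bigr).
\]
In particular, $x\notin F(v)$.
\end{lemma}

\begin{proof}
Write $n=n_y+n_z$ with $n_y\in\Lambda_y$ and $n_z\in\Lambda_z$. Since $t(yx)\in\Lambda_y$, Lemma~\ref{lem:signed}(i) gives $F(v+Tt(xy)+n_y)=\{y\}$. So $z$ loses there, and it still loses after $n_z$ is added. For the last claim, take $z=x$ and $n=-Tt(xy)\in\Lambda_x$.
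\end{proof}

In each of the next two lemmas, we confine the winners to three alternatives and then exclude all three.

\begin{lemma}[No cycles]\label{lem:cycle}
There are no $x,y,z$ with $y\rhd_v x$, $z\rhd_v y$, and $x\rhd_v z$.
\end{lemma}

\begin{proof}
Suppose otherwise. For large $T$, put
\[
w=v+T\bigl(t(xyz)+t(yzx)+t(zxy)\bigr).
\]
By \eqref{eq:member}, $w-v-Tt(xy)\in\Lambda_y+\Lambda_z$. Since $y\rhd_v x$, Lemma~\ref{lem:exclude} gives $z\notin F(w)$. Rotating the names gives $x\notin F(w)$ and $y\notin F(w)$. This contradicts Lemma~\ref{lem:confine}(b).
\end{proof}

For $S\subseteq B$ with $|S|\ge2$ and $x\in S$, define the open set
\[
O(S,x)=\{v\in V(B): y\rhd_v x\text{ for every }y\in S\setminus\{x\}\}.
\]

\begin{lemma}[Invariance of the last alternative]\label{lem:last}
The set $O(S,x)$ is invariant under adding elements of $\sum_{z\in S}\Lambda_z$.
\end{lemma}

\begin{proof}
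Let $v\in O(S,x)$ and $v'-v\in\Lambda_z$ with $z\in S$. Fix $y\in S\setminus\{x\}$. We must show that $y\rhd_{v'}x$. If $z\in\{x,y\}$, this follows from Lemma~\ref{lem:duel}.

Let $x,y,z$ be distinct, and suppose that $x\in\Delta_{xy}(v')$. Since $\Delta_{xy}$ is tight and $O(S,x)$ is open, we can add the same small vector to $v$ and $v'$ so that
\[
y\rhd_v x,\qquad z\rhd_v x,\qquad x\rhd_{v'}y.
\]
For $T$ above the thresholds of both $v$ and $v'$, put $w=v+Tt(xzy)+Tt(yxz)$. We apply Lemma~\ref{lem:exclude} three times, using \eqref{eq:member}.
\begin{itemize}
\item We have $y\rhd_v x$ and $w-v-Tt(xy)\in\Lambda_y+\Lambda_x$. Hence $x\notin F(w)$.
\item We have $z\rhd_v x$ and $w-v-Tt(xz)\in\Lambda_z+\Lambda_y$. Hence $y\notin F(w)$.
\item We have $x\rhd_{v'}y$ and $w-v'-Tt(yx)\in\Lambda_x+\Lambda_z$, because $v-v'\in\Lambda_z$. Hence $z\notin F(w)$.
\end{itemize}
This contradicts Lemma~\ref{lem:confine}(b).
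\end{proof}

We can now define the criterion. Call $v$ \emph{generic} if every duel at $v$ has a unique winner and $D_C(p_C(v))$ is a singleton for every $C\subsetneq B$ with $|C|\ge2$. Each $p_C$ is linear and onto, so (T1) shows that the generic points form an open dense set. At a generic $v$, the relation $\rhd_v$ is a tournament without three-cycles, and hence a linear order. The disjoint open sets $O(B,x)$ therefore have dense union.

A vector in $\ker p_B$ splits, according to first choices, into vectors of total mass zero. The part with first choice $z$ lies in $\Lambda_z$. By Lemma~\ref{lem:last}, each $O(B,x)$ is thus invariant under $\ker p_B$, and
\[
O(B,x)=p_B^{-1}(\Omega_x),\qquad\text{where }\Omega_x=p_B\bigl(O(B,x)\bigr).
\]
The sets $\Omega_x$ are open and disjoint and have dense union. They are invariant under positive scaling and common shifts, because duels are unchanged by $v\mapsto\lambda v+\mu u_B$ with $\lambda>0$. By (T3),
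\[
D_B(s)=\{x\in B:s\in\overline{\Omega_x}\}
\]
is a criterion, and it satisfies part (ii).

It remains to show that the last alternative of the duel order can be deleted without changing the winner.

\begin{lemma}[Continuation]\label{lem:continue}
Let $v$ be generic. Write $B=\{e_1,\dots,e_m\}$ so that $e_j\rhd_v e_i$ whenever $j>i$, and put $S_k=\{e_k,\dots,e_m\}$. Then $D_{S_k}(p_{S_k}(v))=\{e_k\}$ for $2\le k\le m-1$.
\end{lemma}

\begin{proof}
Suppose that the claim fails for some $k$. Since $v$ is generic, $e_k\notin D_{S_k}(p_{S_k}(v))$. For $T\ge T_0$, put
\[
q=t(e_ke_1\cdots e_{k-1})+\sum_{j>k}t(e_je_k),\qquad w=v+Tq.
\]
By \eqref{eq:member}, $q\in\sum_{z\in S_k}\Lambda_z$. For each $i\le k$, we have $S_k\subseteq S_i$ and $v\in O(S_i,e_i)$, so Lemma~\ref{lem:last} gives $w\in O(S_i,e_i)$. By Lemma~\ref{lem:exclude},
\begin{equation}\label{eq:losers}
e_1,\dots,e_k\notin F(w).
\end{equation}

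Take $x\in F(w)$. By Reducibility, there is a chain of sets from $B$ down to $\{x\}$ in which each step removes one alternative. The first removal is unrestricted, and every later removal is permitted by the criteria at $w$. Let $C$ be the first set in the chain that does not contain $S_k$. It exists because $|S_k|\ge2$, and it lacks exactly one member $e_j$ of $S_k$.

Suppose first that $j>k$. For every $C'\subseteq C$ containing $e_k$, equation \eqref{eq:scores} gives $p_{C'}(q)\equiv\lambda\one_{e_k}$ with $\lambda\ge1$. By \eqref{eq:safe}, $e_k$ is never removed. So $x=e_k$, contrary to \eqref{eq:losers}.

Suppose next that $j=k$. If $C=S_k\setminus\{e_k\}$, then the preceding set is $S_k$. It is a proper subset of $B$, so the removal of $e_k$ was permitted by $D_{S_k}$. This is impossible, because $p_{S_k}(w)=p_{S_k}(v)$ by \eqref{eq:invisible}. Hence $C$ contains some $e_i$ with $i<k$. Take the least such $i$. For every $C'\subseteq C$ containing $e_i$, equation \eqref{eq:scores} gives $p_{C'}(q)\equiv\one_{e_i}$. So $e_i$ is never removed and $x=e_i$, again contrary to \eqref{eq:losers}.
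\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}(iii)]
Let $G$ be the rule on $B$ generated by $D_B$ and the criteria on the proper subsets of $B$. At a generic $v$, Lemma~\ref{lem:exclude} gives $F(v)=\{e_m\}$. The rule $G$ removes $e_1$ by the definition of $D_B$, and then removes $e_2,\dots,e_{m-1}$ by Lemma~\ref{lem:continue}. So $G(v)=\{e_m\}$ as well. By Lemma~\ref{lem:necessity}, $G$ is tight, and (T2) gives $F=G$ on $V(B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:canonical}(ii)}\label{app:clones}

Instant runoff is known to be independent of clones \citep{Tideman1987,FBC2014}. For completeness, compare a profile with the one in which the clones are contracted to a single alternative. While a clone remains, the other alternatives have the same scores in both profiles, and the contracted alternative has the total score of the clones. An elimination sequence therefore remains valid after contraction. Conversely, a sequence for the contracted profile can be lifted by removing lowest-scoring clones, as needed, before each of its steps.

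Now let $F$ satisfy the axioms. By Theorem~\ref{thm:structure}, $F=F^D$ for a unique admissible family $D$. Uniqueness and Neutrality make $D$ neutral, so we write $D_n$ for the criterion on $n$ alternatives. Admissibility and tightness give $D_2=\arg\min$. To prove that $D_n=\arg\min$, it suffices by (T2) to consider vectors $s$ with distinct entries at which $D_n$ is single-valued. We write $s+c$ for $s$ with $c$ added to every entry.

Let $s$ have positive entries. Say that $x$ is \emph{viable} at $s$ if $F(v)=\{x\}$ for some nonnegative $v$ with first-preference totals $s$. Say that $s$ is \emph{balanced} if all entries are less than $3\min s$ and all but at most one are less than $2\min s$.

\begin{lemma}\label{lem:viable}
Let $s$ have $n\ge2$ positive entries.
\begin{enumerate}[(a)]
\item If $x$ is viable at $s$, then $x\notin D_n(s)$.
\item If $n<|A|$ and $x$ is viable at $s$, then $x$ remains viable when the score of another alternative is split into two positive scores.
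\item Suppose that $n\ge4$ and $D_k=\arg\min$ for all $k<n$. If $s$ is balanced and $x\notin D_n(s)$, then $x$ is viable at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:recursion}. For (b), insert a new alternative next to the one being split on every ballot, and order the pair so as to produce the two scores. Independence of Clones keeps $x$ the unique winner.

For (c), let every voter who does not rank $x$ first rank it second. While $x$ is present, the other alternatives keep their scores. After the first round, $x$ has at least $2\min s$ votes. At least two other alternatives remain, and one of them has fewer votes than this. So $x$ survives the second round. It then has at least $3\min s$ votes and is never eliminated.
\end{proof}

\paragraph{Three alternatives.}
Let $s=(0,b,c)$ with $0<b<c$, and suppose that the first alternative is not in $D_3(s)$. It is then viable at $s+c=(c,b+c,2c)$. Indeed, if all other voters rank it second, it enters the final round with more than $2c$ votes. Splitting $2c$ into equal parts makes it viable at $(c,b+c,c,c)$. By Neutrality, none of the three zero-score alternatives belongs to $D_4(0,b,0,0)$. Admissibility excludes the remaining one, which is a contradiction. Hence $D_3=\arg\min$.

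\paragraph{Four alternatives.}
Let $s=(0,a,b,c)$ with $0<a<b<c$. Call $s$ \emph{exceptional} if $D_4(s)$ is a singleton other than the first alternative. Suppose that $s$ is exceptional, and put $r=(0,a,b,0,0)$.

The vector $s+c$ is balanced, and splitting its last entry into equal parts gives $r+c$. By Lemma~\ref{lem:viable}, any of the first three alternatives that is not in $D_4(s)$ is not in $D_5(r)$. This applies to the first alternative, so by Neutrality no zero-score alternative is in $D_5(r)$. For small $\varepsilon>0$, an alternative with $b+\varepsilon$ votes defeats a single opponent with $a+4\varepsilon$ votes. Splitting the opponent three times shows that the third alternative is viable at $r+\varepsilon$. Therefore
\begin{equation}\label{eq:second}
D_5(r)\text{ consists of the alternative with score }a.
\end{equation}
It follows that $D_4(s)$ consists of the second alternative.

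Thus, on a dense set, $D_4$ selects only the lowest or the second-lowest alternative. By tightness, $D_4$ never selects an alternative that has two others strictly below it. For large $h$, the vector $(h,a+h,b+2h,h)$ is balanced, and its second alternative has two others strictly below it. That alternative is therefore viable. Splitting $b+2h$ into $b+h$ and $h$ makes it viable at $r+h$, which contradicts \eqref{eq:second}. Hence no vector is exceptional, and $D_4=\arg\min$.

\paragraph{Five or more alternatives.}
Let $n\ge5$, and suppose that $D_k=\arg\min$ for all $k<n$. Let $s$ have distinct entries, and let $x$ not be the lowest alternative. In $s+h$, merge two alternatives other than $x$ and the lowest one by adding their scores. For large $h$, the resulting vector is balanced, has at least four entries, and does not attain its minimum at $x$. By Lemma~\ref{lem:viable}, $x$ is viable there, and hence at $s+h$. So $x\notin D_n(s)$. This gives $D_n=\arg\min$ and completes the proof.\qed

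\section{Logical independence}\label{app:indep}

Table~\ref{tab:indep} lists rules that satisfy all the axioms of the indicated results except the one named. Ties between eliminations are treated as in \eqref{eq:recursion}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Omitted axiom & Theorem & Rule\\
\midrule
Later-No-Harm & \ref{thm:structure}, \ref{thm:canonical}(i) & Coombs\\
Reducibility & \ref{thm:structure}, \ref{thm:canonical}(i) & Plurality\\
Continuous Resolvability & \ref{thm:structure}, \ref{thm:canonical}(i) & $F^{\mathrm{any}}$\\
Unanimity & \ref{thm:structure} & $F^{\max}$\\
Block Invariance & \ref{thm:structure} & $F^{\mathrm{mix}}$\\
Neutrality & \ref{thm:canonical}(i) & $F^{\mathrm{bye}}$\\
Weak Positive Involvement & \ref{thm:canonical}(i) & $F^{\mathrm{second}}$\\
\bottomrule
\end{tabular}
\caption{Rules violating a single axiom}\label{tab:indep}
\end{table}

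\paragraph{Coombs, plurality, and $F^{\mathrm{any}}$.}
The rule $F^{\mathrm{any}}$ may eliminate any alternative other than a unique first-preference leader. It satisfies Later-No-Harm and Reducibility as in Lemma~\ref{lem:necessity}. The Coombs rule satisfies Weak Positive Involvement because, while $x$ is present, the added voters spread their last places equally over the other alternatives. The other properties claimed for these three rules follow from their definitions or from Theorem~\ref{thm:canonical}. Each rule differs from instant runoff, so it violates the remaining axiom by Theorem~\ref{thm:canonical}(i).

\paragraph{Other criteria.}
The rule $F^{\max}$ eliminates an alternative with the highest score. The next two rules use majority on pairs. With three or more alternatives, $F^{\mathrm{second}}$ eliminates one whose score is second lowest, counting multiplicities. The rule $F^{\mathrm{bye}}$ exempts a fixed alternative and eliminates a lowest one among the rest. Lemma~\ref{lem:necessity} applies to all three. The rule $F^{\max}$ violates Unanimity. The rule $F^{\mathrm{second}}$ is neutral, and $F^{\mathrm{bye}}$ satisfies Weak Positive Involvement for the same reason as instant runoff. These two differ from instant runoff by the uniqueness statement of Theorem~\ref{thm:structure}, so each violates the remaining axiom.

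\paragraph{The rule $F^{\mathrm{mix}}$.}
On proper subsets of $A$, use instant runoff. On $A$, let $G$ eliminate a highest-scoring alternative and then continue by instant runoff. With $s=p_A(P)$, let $F^{\mathrm{mix}}(P)$ be $G(P)$ if $\max s<2\min s$, let it be $\IR(P)$ if $\max s>2\min s$, and take the union in case of equality.

Later-No-Harm, Reducibility, and Unanimity hold as in Lemma~\ref{lem:necessity}. Adding many blocks to a unanimous profile causes its winner to be eliminated, so Block Invariance fails. The winning regions are closed, and $G$ and $\IR$ are tight. Continuous Resolvability therefore needs checking only when $\max s=2\min s$. In that case, adding $\varepsilon u_A$ preserves each winner of $G$ and moves the profile into the first region. If $x$ wins under $\IR$ by a sequence that eliminates $e$ first, adding $\varepsilon\sum_{a\ne e}[a]$ preserves that sequence and moves the profile into the second region. In both cases a further small perturbation makes the winner unique.

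\begin{thebibliography}{99}

\bibitem[Boehmer et~al.(2022)]{BBP2022}
Boehmer, N., R. Bredereck, and D. Peters (2022). Rank aggregation using scoring rules. arXiv:2209.08856.

\bibitem[Brandl et~al.(2016)]{BBS2016}
Brandl, F., F. Brandt, and H. G. Seedig (2016). Consistent probabilistic social choice. \emph{Econometrica} 84, 1839--1880.

\bibitem[Conitzer et~al.(2009)]{CRX2009}
Conitzer, V., M. Rognlie, and L. Xia (2009). Preference functions that score rankings and maximum likelihood estimation. \emph{Proceedings of IJCAI 2009}, 109--114.

\bibitem[Ding et~al.(2025)]{DHP2025}
Ding, Y., W. H. Holliday, and E. Pacuit (2025). Characterizations of voting rules based on majority margins. arXiv:2501.08595.

\bibitem[Freeman et~al.(2014)]{FBC2014}
Freeman, R., M. Brill, and V. Conitzer (2014). On the axiomatic characterization of runoff voting rules. \emph{Proceedings of AAAI 2014}.

\bibitem[Goto and Nakada(2026)]{GN2026}
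Goto, L., and S. Nakada (2026). Recursive Borda aggregation. arXiv:2606.10845.

\bibitem[Holliday and Pacuit(2023)]{HP2023}
Holliday, W. H., and E. Pacuit (2023). Stable Voting. \emph{Constitutional Political Economy} 34, 421--433.

\bibitem[Holzman and Moulin(2013)]{HM2013}
Holzman, R., and H. Moulin (2013). Impartial nominations for a prize. \emph{Econometrica} 81, 173--196.

\bibitem[Lederer(2026)]{Lederer2026}
Lederer, P. (2026). Characterizations of sequential scoring rules in rank aggregation. arXiv:2612.04276.

\bibitem[Lieberman and Jones(2026)]{LJ2026}
Lieberman, A., and M. I. Jones (2026). Strategic voting axioms for multiwinner elections. arXiv:2609.37373.

\bibitem[Saari(1995)]{Saari1995}
Saari, D. G. (1995). \emph{Basic Geometry of Voting}. Springer.

\bibitem[Smith(1973)]{Smith1973}
Smith, J. H. (1973). Aggregation of preferences with variable electorate. \emph{Econometrica} 41, 1027--1041.

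\bibitem[Tideman(1987)]{Tideman1987}
Tideman, T. N. (1987). Independence of clones as a criterion for voting rules. \emph{Social Choice and Welfare} 4, 185--206.

\bibitem[Woodall(1997)]{Woodall1997}
Woodall, D. R. (1997). Monotonicity of single-seat preferential election rules. \emph{Discrete Applied Mathematics} 77, 81--98.

\bibitem[Young(1974)]{Young1974}
Young, H. P. (1974). An axiomatization of Borda's rule. \emph{Journal of Economic Theory} 9, 43--52.

\bibitem[Young(1975)]{Young1975}
Young, H. P. (1975). Social choice scoring functions. \emph{SIAM Journal on Applied Mathematics} 28, 824--838.

\end{thebibliography}

\end{document}
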